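# Hodge modules are scalar extensions: a short proof of the Kramer–Stroppel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer and Stroppel showed that, over any field, the Hodge operator makes the middle exterior power of a diagonalizable hermitian space a free hermitian module over an algebra $K$, on which the semi-similitudes of the space act. We obtain the module and its form from a single multiplication in $K$, by pairing complementary Plücker coordinates. This exhibits the module as a scalar extension. Their identifications of the resulting exceptional homomorphisms in dimension four then follow by elementary arguments, without the structure theory of unitary groups.

## 1. Statement and context

### Setting

Let $F$ be a field of any characteristic, with an automorphism $\sigma\colon a\mapsto\bar a$ such that $\sigma^2=\mathrm{id}$. The case $\sigma=\mathrm{id}$ is allowed. Let $R$ be the fixed field, and put $N(a)=\bar aa$.

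Let $V$ be a right $F$-space of dimension $n=2\ell\ge2$ with a non-degenerate hermitian form $h$, linear in the second variable. As in [KS], we assume that $V$ has an orthogonal basis. This is automatic unless $\sigma=\mathrm{id}$ and $\operatorname{char}F=2$.

Fix an isomorphism $\operatorname{vol}\colon\bigwedge^nV\to F$ and put $\varepsilon=(-1)^\ell$. The space $W=\bigwedge^\ell V$ carries a hermitian form $H$ and a non-degenerate $\varepsilon$-symmetric bilinear form $P$:

$$H(x_1\wedge\dots\wedge x_\ell,\;y_1\wedge\dots\wedge y_\ell)=\det\big(h(x_i,y_k)\big),\qquad P(X,Y)=\operatorname{vol}(X\wedge Y).$$

The *Hodge operator* $J\colon W\to W$ is defined by

$$P(JX,Y)=H(X,Y).\tag{1}$$

Put $\delta=\varepsilon\det(h(v_i,v_k))\in R^\times$, where $v_1,\dots,v_n$ is any basis of volume $1$. Define the $R$-algebra

$$K=F\oplus jF,\qquad j^2=\delta,\qquad aj=j\bar a\quad(a\in F).$$

Concretely, $a+jb$ is the matrix $\left(\begin{smallmatrix}a&\delta\bar b\\ b&\bar a\end{smallmatrix}\right)$. The map $\alpha(a+jb)=\bar a+\varepsilon jb$ is an involutory anti-automorphism, being the adjugate followed by conjugation with $\operatorname{diag}(1,-\varepsilon)$. Finally, define

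$$g\colon W\times W\to K,\qquad g(X,Y)=H(X,Y)+\varepsilon j\,P(X,Y).$$

A *semi-similitude* of a form $f$ is an additive bijection $T$ satisfying $T(xa)=(Tx)\psi(a)$ and $f(Tx,Ty)=r\,\psi(f(x,y))$, for some automorphism $\psi$ of the scalars and some unit $r$. We write $\Gamma\mathrm U$ for the group of semi-similitudes and $\mathrm U$ for the group of linear isometries. When $\sigma=\mathrm{id}$, read $\Gamma\mathrm O,\mathrm O,\mathrm{SO}$ for $\Gamma\mathrm U,\mathrm U,\mathrm{SU}$.

### The main theorem

The following is the result announced in the abstract of [KS]. It is assembled there in 1.10, 2.2–2.7, 2.9, 2.11 and 2.12 (arXiv numbering).

**Theorem 1.**

**(a)** *Setting $Xj=JX$ extends the $F$-space $W$ to a free right $K$-module of rank $\frac12\binom{2\ell}{\ell}$. In particular, $J^2=\delta\,\mathrm{id}$. The form $g$ is $\alpha$-hermitian, non-degenerate and diagonalizable.*

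**(b)** *The map $\eta\colon\lambda\mapsto\bigwedge^\ell\lambda$ is a homomorphism $\Gamma\mathrm U(V,h)\to\Gamma\mathrm U(W,g)$, and it takes $\mathrm{SU}(V,h)$ into $\mathrm U(W,g)$.*

**(c)** *The kernel of $\eta$ consists of the scalars $s$ with $s^\ell=1$.*

**(d)** *With the determinant as norm, $K$ is a composition algebra unless $\sigma=\mathrm{id}$ and $\operatorname{char}F=2$. It is a division algebra if and only if $\delta\notin N(F)$.*

The additional condition $N(s)=1$ in [KS, 2.12] describes the kernel on $\mathrm U(V,h)$.

### Previous work

The exceptional isomorphisms themselves are classical [D2, Ch. IV]. They are treated through algebras with involution in [KMRT, §15], and through reflections, in characteristic not two, by Zemel [Z]. For four-dimensional hermitian spaces, Ichino and Prasanna [IP, §5] use exterior powers to construct a quaternionic skew-hermitian space of rank three and an exceptional isomorphism of projective groups. The only proof I know of Theorem 1 for all $\ell$, all characteristics and semilinear maps is that of [KS].

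Describing a form over $K$ by forms over a subfield is an old idea of Jacobson [J] and Dieudonné [D1]; see also [KV]. The definitions above are those of [KS]. The $K$-basis used below also appears in [KS, 2.5, 2.7], where it is deduced from the properties of $J$.

### What is new

The contribution is the proof. We reverse the construction: we identify $W$ with a standard hermitian module over $K$, and only afterwards recognize multiplication by $j$ as $J$. The module axioms, freeness, sesquilinearity and non-degeneracy then hold by construction.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 go on to reprove the theorems of [KS] that identify $\eta$ in low dimensions.

| Result | Proof in [KS] | Proof here |
|---|---|---|
| The module and its form | Formulas for $J$ and $J^2$, six identities, then separate verifications (1.5, 1.10, 1.11, 2.5–2.7, 2.9) | The product (3) |
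| Action of semi-similitudes | Factoring semilinear maps, comparing $J$ in two bases, and a determinant identity (1.7, 1.8, 2.4) | The one-line calculation (6) |
| $J$ induces the polarity (6.2) | A lemma on collineations and a case distinction | Lemma 2, for all $\ell$ |
| Forms in the split case (5.3, 5.7, 5.13) | Three Gram matrix calculations | Formula (7), in every characteristic |
| Image in the non-split case (7.4, 7.6) | Two separate arguments, citing perfectness of $\mathrm{SU}$, Wall's theorem on the unitary factor group, and Witt's theorem | One argument, based on (8) |

For the last row we also use the elementary fact that transvections generate $\mathrm{SU}(V,h)$, and we include its proof. We do not revisit the examples of [KS] or its concluding discussion of anisotropic forms.

## 2. Proof of Theorem 1

**(a)** Take an orthogonal basis $e_1,\dots,e_n$, and rescale $e_n$ so that the basis has volume $1$. Put $c_i=h(e_i,e_i)\in R^\times$, so that $c_1\cdots c_n=\varepsilon\delta$. For an $\ell$-subset $I$ of $\{1,\dots,n\}$, let $e_I$ be the corresponding wedge, $c_I=\prod_{i\in I}c_i$, and $I'$ the complement.

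On this basis of $W$, the form $H$ pairs $e_I$ only with itself, with value $c_I$. The form $P$ pairs $e_I$ only with $e_{I'}$, with value $\pm1$. For each $I$ containing $1$, put $f_I=\pm e_{I'}c_I$, with the sign chosen so that $P(f_I,e_I)=c_I$. The $e_I,f_I$ with $1\in I$ form a basis of $W$, whose only non-zero pairings are

$$H(e_I,e_I)=c_I,\quad H(f_I,f_I)=\varepsilon\delta c_I,\quad P(f_I,e_I)=c_I,\quad P(e_I,f_I)=\varepsilon c_I.\tag{2}$$

Compare this with the following product in $K$:

$$\alpha(a+jb)\,(a'+jb')=(\bar aa'+\varepsilon\delta\,\bar bb')+\varepsilon j\,(ba'+\varepsilon ab').\tag{3}$$

Give $X=\sum_{I\ni1}(e_Ia_I+f_Ib_I)$ the coordinates $\xi_I(X)=a_I+jb_I$. Then (2) and (3) say that

$$g(X,Y)=\sum_{I\ni1}c_I\;\alpha(\xi_I(X))\;\xi_I(Y).\tag{4}$$

The map $\xi=(\xi_I)$ is an isomorphism of right $F$-spaces from $W$ to $K^m$, where $m=\frac12\binom{2\ell}{\ell}$. Use it to make $W$ a free right $K$-module. By (4), $g$ is a diagonal $\alpha$-hermitian form with invertible coefficients.

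It remains to recognize the action of $j$. Sesquilinearity gives

$$g(Xj,Y)=\varepsilon j\,g(X,Y)=\delta P(X,Y)+\varepsilon j\,H(X,Y).$$

Comparing the components in $jF$, we get $P(Xj,Y)=H(X,Y)$. Hence $Xj=JX$, by (1).

**(b)** Let $\lambda$ be a semi-similitude with automorphism $\varphi$ and multiplier $r$. Then $r\in R$: if $h(v,w)=1$, both $h(\lambda v,\lambda w)$ and its conjugate $h(\lambda w,\lambda v)$ equal $r$.

Put $T=\bigwedge^\ell\lambda$, $d=\operatorname{vol}(\lambda e_1\wedge\dots\wedge\lambda e_n)$ and $t=dr^{-\ell}$. The definitions of $H$ and $P$ give

$$H(TX,TY)=r^\ell\varphi(H(X,Y)),\qquad P(TX,TY)=d\,\varphi(P(X,Y)).$$

Thus $g(TX,TY)=r^\ell\psi(g(X,Y))$, where $\psi$ is the additive bijection $a+jb\mapsto\varphi(a)+jt\varphi(b)$. By (1),

$$P(TJX,TY)=d\,\varphi(H(X,Y))=t\,H(TX,TY)=P\big((JTX)t,\,TY\big).\tag{6}$$

So $T(Xj)=(TX)jt$, and hence $T(Xk)=(TX)\psi(k)$ for all $k\in K$. It follows that $(TX)\psi(kk')=(TX)\psi(k)\psi(k')$. Since $W$ is free, $\psi$ is multiplicative. Therefore $T\in\Gamma\mathrm U(W,g)$.

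Exterior powers respect composition, so $\eta$ is a homomorphism. For $\lambda\in\mathrm{SU}(V,h)$ we have $r=d=1$ and $\varphi=\mathrm{id}$, so $T\in\mathrm U(W,g)$.

**(c)** If $\eta(\lambda)=\mathrm{id}$, then $\lambda$ is linear and preserves every $\ell$-dimensional subspace. Every line is an intersection of such subspaces, so $\lambda$ is a scalar $s$. This scalar acts on $W$ as $s^\ell$.

**(d)** The quadratic form $\det(a+jb)=N(a)-\delta N(b)$ is multiplicative. Its polar form is $\operatorname{tr}(\bar aa')-\delta\operatorname{tr}(\bar bb')$, where $\operatorname{tr}a=a+\bar a$. This is non-degenerate unless $\operatorname{tr}=0$, which happens exactly when $\sigma=\mathrm{id}$ and $\operatorname{char}F=2$.

Since $K$ is closed under adjugates, it is a division algebra exactly when $\det$ is anisotropic, that is, when $\delta\notin N(F)$. ∎

*Other degrees.* The same definition gives $J\colon\bigwedge^kV\to\bigwedge^{n-k}V$ for all $n$ and $k$. Then $Je_I=\pm e_{I'}c_I$, and the signs for $I$ and $I'$ differ by $(-1)^{k(n-k)}$. Hence $J^2=(-1)^{k(n-k)}c_1\cdots c_n$. Calculation (6) holds unchanged, with $t=dr^{-k}$.

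## 3. Scalar extension and the split case

Neither $J$ nor $g$ depends on a basis. So formula (4) gives the following for *every* member $e$ of *every* orthogonal basis. Put $W_e=e\wedge\bigwedge^{\ell-1}(e^\perp)$. Then

$$W\cong W_e\otimes_FK,\qquad g(Xk,Yk')=\alpha(k)\,H(X,Y)\,k'\quad(X,Y\in W_e;\ k,k'\in K).\tag{5}$$

For $n=4$ we have $g(e\wedge x,e\wedge y)=h(e,e)\,h(x,y)$ for $x,y\in e^\perp$. Thus $(W,g)$ is the three-dimensional space $e^\perp$, rescaled, with scalars extended to $K$.

For $n=2$ we have $V=W\cong K$. An $F$-linear map preserves $g$ exactly when it preserves both $h$ and the volume. Hence $\mathrm{SU}(V,h)=\mathrm U(W,g)$, which by (4) is the group of left multiplications by elements of $K$ of norm one. This is [KS, 4.2], whose five cases list the possible algebras $K$.

**Lemma 2** (cf. [KS, 6.2]). *If $X$ is the wedge of a basis of an $\ell$-dimensional subspace $L$, then $JX$ is the wedge of a basis of $L^\perp$.*

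*Proof.* Choose a basis $v_1,\dots,v_n$ whose last $\ell$ members span $L^\perp$. The non-zero linear forms $H(X,\cdot)$ and $P(v_{\ell+1}\wedge\dots\wedge v_n,\cdot)$ both vanish on every basic $\ell$-vector except $v_1\wedge\dots\wedge v_\ell$. They are therefore proportional. Now apply (1). ∎

For $n=4$, let $Q$ be the Plücker quadratic form on $W$, given by $x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$ in a basis of volume $1$. It is $\mathrm{SL}(V)$-invariant, its polar form is $P$, and its zeros are the decomposable bivectors.

**Theorem 3** (cf. [KS, 3.7, 5.3, 5.7, 5.13]). *Suppose that $\delta$ is a norm. Rescale $h$ so that $h(e,e)=1$, and then rescale $\operatorname{vol}$ so that $\delta=1$. Put $X^+=X(1+j)$.*

**(a)** *The map $X\mapsto X^+$ is an $R$-linear bijection from $W_e$ onto the $\mathrm{SU}(V,h)$-invariant space $W^+=W(1+j)$. For $X,Y\in W_e$,*

$$P(X^+,Y^+)=H(X,Y)+\varepsilon H(Y,X).$$

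**(b)** *If $n=4$, then $(W^+,Q)$ is isometric over $R$ to $e^\perp$ with the quadratic form $x\mapsto h(x,x)$. So $\eta$ induces a homomorphism from $\mathrm{SU}(V,h)$ to the orthogonal group of this form.*

**(c)** *The form in (b) is the restriction to $F^\perp$ of the norm of an octonion algebra containing $F$ if $\sigma\ne\mathrm{id}$. The same holds with a quaternion algebra if $\sigma=\mathrm{id}$ and $\operatorname{char}F\ne2$.*

*Proof.* (a) We have $(a+jb)(1+j)=(a+\bar b)(1+j)$, so $K(1+j)=F(1+j)$. The bijection now follows from (5), and invariance follows from $K$-linearity. The formula is (5) together with

$$(1+\varepsilon j)\,a\,(1+j)=(1+\varepsilon j)(a+\varepsilon\bar a).$$

(b) Let $X=e\wedge x$ with $x\in e^\perp$. By Lemma 2, both $X$ and $JX$ are decomposable. Hence

$$Q(X^+)=P(JX,X)=H(X,X)=h(x,x).\tag{7}$$

(c) Take $e_1=e$. Since $c_2c_3c_4=1$, rescaling $e_4$ gives $h\cong\langle1,c_2,c_3,c_2c_3\rangle$. Cayley–Dickson doubling turns an associative composition algebra with norm $\nu$ into a composition algebra with norm $\nu\perp c\nu$, for any $c\in R^\times$. The double is associative if the original algebra is commutative [SV, §1.5]. So doubling $F$ with $c_2$ and then with $c_3$ gives a composition algebra with norm $v\mapsto h(v,v)$, in which $F$ corresponds to $eF$. ∎

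Choose $\theta\ne0$ with $\bar\theta=\varepsilon\theta$ if $\sigma\neq\mathrm{id}$, and put $\theta=1$ otherwise. By (a), $\theta P$ restricts to an invariant $R$-valued form on $W^+$, symmetric for even $\ell$ and alternating for odd $\ell$. Up to the choice of $\theta$, it is the reduced form $g^o$ of [KS, 3.7].

## 4. The image in the non-split case

Let $f$ be a hermitian form over a division ring with involution $*$. Suppose that $f(z,z)=f(z,w)=0$ and $p+p^*=f(w,w)$. The *Eichler transformation* with these data is the unipotent isometry

$$\Sigma_{z,w,p}(x)=x+z\,f(w,x)-(w+zp)\,f(z,x).$$

Those with $w=0$ are the *isotropic transvections*. Write $\mathrm{EU}$ (or $\mathrm{EO}$) for the group generated by all Eichler transformations.

Throughout this section we make the assumptions of [KS, 7.4, 7.6]: **$n=4$, $\operatorname{char}F\ne2$, $h$ is isotropic, and $K$ is a division algebra.**

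Then $V$ has no totally isotropic plane. Otherwise some Gram matrix would have the block form $\left(\begin{smallmatrix}0&B\\ \bar B^{\mathsf T}&C\end{smallmatrix}\right)$, with determinant $N(\det B)$, and $\delta$ would be a norm.

**Theorem 4.** *The map $\eta$ takes the set of Eichler transformations of $(V,h)$ onto that of $(W,g)$, and likewise for isotropic transvections. Consequently:*

**(a)** *If $\sigma=\mathrm{id}$, then $\eta(\mathrm{SO}(V,h))\supseteq\eta(\mathrm{EO}(V,h))=\mathrm{EO}(W,g)$.*

**(b)** *If $\sigma\ne\mathrm{id}$, then $\eta(\mathrm{SU}(V,h))=\mathrm{EU}(W,g)$, and this group is generated by the isotropic transvections.*

*Proof.* Let $c=h(e,e)\neq0$, and let $z,w,p$ be Eichler data with $z,w\in e^\perp$. Then

$$\eta(\Sigma_{zc,\,w,\,p})=\Sigma_{e\wedge z,\;e\wedge w,\;cp}.\tag{8}$$

Indeed, both sides are $K$-linear, so by (5) it suffices to compare them on $e\wedge x$ for $x\in e^\perp$. Since $\Sigma_{zc,w,p}$ fixes $e$, both sides give

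$$e\wedge\big(x+zc\,h(w,x)-(w+zcp)\,c\,h(z,x)\big).$$

Every Eichler transformation of $V$ occurs on the left of (8). This is because $\{z,w\}^\perp$ has dimension at least two, and so contains an anisotropic vector $e$.

We show that every Eichler transformation $\Sigma_{Z,Y,q}$ of $W$ occurs on the right. We may assume $Z\ne0$. The equation $g(Z,Z)=0$ means $Q(Z)=0=H(Z,Z)$, so $Z$ represents a degenerate plane. Take $z\neq0$ in the radical of this plane, and choose $u\in V$ with $h(z,u)=1$. Put $V_0=\{z,u\}^\perp$. Then $z^\perp=zF\oplus V_0$, and $V_0$ is anisotropic because $V$ has no totally isotropic plane.

Write $Z=e\wedge z$ with $e\in V_0$, and extend $e$ to an orthogonal basis $e,e'$ of $V_0$. By Lemma 2, $Zj$ is a non-zero multiple of $e'\wedge z$. Hence $ZK=V_0\wedge z$. By (5), the bivector $Y_0=e\wedge e'$ is $g$-orthogonal to $Z$. Since $\dim_KW=3$, we obtain $Z^{\perp}=ZK\oplus Y_0K$.

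The definition of $\Sigma$ gives, for $k\in K$,

$$\Sigma_{Z,\,Y+Zk,\,q}=\Sigma_{Z,\,Y,\,q+k-\alpha(k)},\qquad \Sigma_{Z,\,Yk,\,\alpha(k)qk}=\Sigma_{Z\alpha(k),\,Y,\,q}.$$

By the first rule we may assume $Y\in Y_0K$. By the second we may assume $Y\in\{0,Y_0\}$, after replacing $Z$ by another non-zero element of $ZK=V_0\wedge z$.

Now $Z=e\wedge z$ for a possibly different non-zero $e\in V_0$. Since $Y\in\bigwedge^2V_0$, we have $Y=e\wedge w$ with $w\in V_0\cap e^\perp$. Put $c=h(e,e)$. Then $q+\alpha(q)=c\,h(w,w)\in F$. As $\alpha$ fixes $jF$ pointwise and $2\ne0$, this forces $q\in F$. So (8) applies with $p=q/c$.

In both directions, $w=0$ corresponds to $Y=0$. This proves the first assertion, and (a).

For (b), let $\mathcal T$ be the group generated by the isotropic transvections of $W$. We have shown that $\mathcal T\subseteq\mathrm{EU}(W,g)\subseteq\eta(\mathrm{SU}(V,h))$. The next lemma gives $\eta(\mathrm{SU}(V,h))\subseteq\mathcal T$. ∎

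The lemma is classical [D2, Ch. II]. We prove it so that nothing rests on the structure theory of unitary groups.

**Lemma 5.** *If $\sigma\ne\mathrm{id}$, the isotropic transvections generate $\mathrm{SU}(V,h)$.*

*Proof.* They generate a normal subgroup $G$ of $\mathrm U(V,h)$, contained in $\mathrm{SU}(V,h)$. A *hyperbolic plane* is a plane $L=\langle z,u\rangle$ with $h(z,z)=0$ and $h(z,u)=1$. Subtracting $z\,h(u,u)/2$ from $u$ makes $u$ isotropic too. We let $\mathrm U(L)$ act trivially on $L^\perp$.

*Step 1: $\mathrm{SU}(L)\subseteq G$.* Take $\theta\neq0$ with $\bar\theta=-\theta$. For isotropic $u$, the basis $z,u\theta$ has Gram matrix $\theta\Omega$, where $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A matrix $A$ of determinant one satisfies $A^{\mathsf T}\Omega A=\Omega$, so it is unitary exactly when $\bar A=A$. Thus $\mathrm{SU}(L)=\mathrm{SL}_2(R)$. This group is generated by elementary matrices, which are isotropic transvections.

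*Step 2: $G$ is transitive on hyperbolic planes.* First consider $\langle z,u\rangle$ and $\langle z,u'\rangle$, with $z$ isotropic and $h(z,u)=h(z,u')=1$. The element $-1\in\mathrm{SU}(\langle z,u+u'\rangle)$ negates $z$ and $u+u'$, and fixes $u-u'\in z^\perp$ modulo $zF$. It therefore maps the first plane to the second.

In general, pick a non-zero isotropic vector in each of the two planes. These vectors are proportional or span a hyperbolic plane, so two such moves suffice.

*Step 3: the groups $\mathrm U(L)$ generate $\mathrm U(V,h)$.* The hyperbolic planes through a given isotropic vector span $V$, so the isotropic vectors span $V$. Hence every $w\ne0$ is non-orthogonal to some isotropic vector, and so lies in a hyperbolic plane $L$. Any isometry fixing $w^\perp$ pointwise then belongs to $\mathrm U(L)$. It suffices to show that such isometries generate $\mathrm U(V,h)$.

Suppose that an isometry $A$ fixes $e_1,\dots,e_{i-1}$. Put $v=Ae_i$, $w=v-e_i$ and $\gamma=h(w,v)=c_i-h(e_i,v)$. We may assume $\gamma\neq0$, after composing $A$, if necessary, with the reflection that negates $v$ and fixes $v^\perp$. Since $h(w,w)=\gamma+\bar\gamma$, the map

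$$x\mapsto x-w\,\gamma^{-1}h(w,x)$$

is an isometry. It fixes $w^\perp$, which contains $e_1,\dots,e_{i-1}$, and it sends $v$ to $e_i$. Induction on $i$ completes the step.

Fix one hyperbolic plane $L$. Since $G$ is normal, Steps 2 and 3 give $\mathrm U(V,h)=G\cdot\mathrm U(L)$. Taking determinants and using Step 1, we get $\mathrm{SU}(V,h)=G\cdot\mathrm{SU}(L)=G$. ∎
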